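\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\ }{\hfill$\blacksquare$\par\smallskip}
\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]{\renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}

\newcommand\I{\mathscr{I}}
\newcommand\PP{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HS{\mathrm{HS}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\res{\mathord{\upharpoonright}}

\title{Directed Duplication and the Definability of Cardinality}
\author{Claude}
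\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao proved that in ZF with urelements, Collection implies the Reflection Principle if cardinality is parametrically definable and every set is equinumerous to a set of urelements (Plenitude$^+$). We replace Plenitude$^+$ by a necessary and sufficient condition, which we call Directed Duplication. It follows that, when cardinality is parametrically definable, Collection implies Reflection in the presence of any one of Partial Reflection, countable choice, and WISC. The condition cannot be omitted: Collection does not imply Partial Reflection even if Plenitude holds and every set is equinumerous to a pure set. We also show that no two of Collection, Plenitude$^+$, and the definability of cardinality imply Reflection.
\end{abstract}

\maketitle

\section{Introduction}

In ZF, the Reflection Principle (RP) is obtained by iterating Collection along the cumulative hierarchy. When there may be a proper class of urelements, each step of the iteration must also pick new urelements, and without the Axiom of Choice this can be impossible. One remedy is to assume that urelements are plentiful. Working in ZFU, that is, ZF with urelements, Yao \cite{Yao} considers two assumptions of this kind.
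\begin{itemize}
\item[] (Plenitude) Each ordinal is in bijection with some set of urelements.
\item[] (Plenitude$^+$) Each set is in bijection with some set of urelements.
\end{itemize}
The main theorem of \cite{Yao} is that Collection and RP are equivalent if cardinality is parametrically definable and Plenitude$^+$ holds. Its proof uses only a consequence of Plenitude$^+$ called strong duplication. Glazer and Yao \cite{GY} have since derived strong duplication from Collection together with either Small Violations of Choice (SVC) or the Tail axiom, and so confirmed Yao's conjecture that SVC and Collection imply RP. They also showed that over ZFU alone, Collection does not imply the Partial Reflection Principle RP$^-$, and that Collection and RP$^-$ together do not imply RP.

Here we determine exactly what must be added to Collection when cardinality is definable. Call a set $X$ \textit{inexhaustible} if for every set $B$ of urelements, $X$ is equinumerous to a set of urelements disjoint from $B$. \textit{Directed Duplication} is the following sentence.
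\begin{itemize}
\item[] (DD) For every set $A$ of urelements there is a nonempty set $Z$, closed under finite unions and consisting of sets of urelements disjoint from $A$, such that for every $B\in Z$ and every inexhaustible $X\subseteq A$, some $Y\in Z$ is disjoint from $B$ and equinumerous to $X$.
\end{itemize}
The following two theorems are proved in Section \ref{sec:ZFU}.

\begin{theorem}\label{thm:main}
Assume that cardinality is parametrically definable. Then RP, Collection + RP$^-$, and Collection + DD are equivalent.
\end{theorem}

\noindent Given Collection, DD follows from strong duplication, so Theorem \ref{thm:main} contains Yao's theorem. It also covers models of RP in which duplication fails over every set of urelements (Proposition \ref{prop:strict}).

\begin{theorem}\label{thm:choice}
Assume that cardinality is parametrically definable. If either countable choice or WISC holds, then Collection is equivalent to RP.
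\end{theorem}

\noindent Here WISC is the axiom of weakly initial sets of covers. SVC implies both WISC and the parametric definability of cardinality, so Theorem \ref{thm:choice} extends the result of Glazer and Yao for SVC.

One would like to drop DD from Theorem \ref{thm:main} altogether. This cannot be done, even when cardinality is definable by Scott's trick in the pure sets. The next three theorems, proved in Section \ref{sec:ind}, assume the consistency of ZF.

\begin{theorem}\label{thm:ind1}
ZFU + Collection + Plenitude + ``every set of urelements is inexhaustible'' + ``every set is equinumerous to a pure set'' does not prove RP$^-$.
\end{theorem}

\noindent Hamkins and Yao \cite[Theorem 12]{HY} stated that Collection implies RP if there is a universal set of urelements over which homogeneity holds. A footnote in \cite{Yao} reports an error in the proof. Theorem \ref{thm:ind1} shows that the statement itself is false, since in our model the empty set has both properties. The other two hypotheses of Yao's theorem are needed as well.

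\begin{theorem}\label{thm:ind2}
ZFU + Collection + Plenitude$^+$ does not prove RP$^-$.
\end{theorem}

\begin{theorem}\label{thm:ind3}
ZFU + Plenitude$^+$ + ``cardinality is definable'' does not prove Collection.
\end{theorem}

\noindent Thus Collection, Plenitude$^+$, and the definability of cardinality jointly imply RP, but no two of them do. We do not know whether the definability of cardinality can be omitted from Theorem \ref{thm:choice}.

\section{Preliminaries}

Our notation follows \cite{Yao}. The theory ZFU has Replacement but not Collection, and it allows a proper class of urelements; ZFCU adds AC. The \textit{kernel} $\ker(x)$ is the set of urelements in the transitive closure of $\{x\}$, and $x$ is \textit{pure} if its kernel is empty. The cumulative hierarchy over a set $A$ of urelements is denoted by $V_\alpha(A)$, and its union by $V(A)$. The sets $V_\alpha(A)$ are transitive and increase with both $\alpha$ and $A$. We write $x\sim y$ if there is a bijection from $x$ to $y$, in which case $y$ is a \textit{copy} of $x$. We write $x\preceq y$ if there is an injection, and $x\sqcup y$ for the disjoint union. Until Section \ref{sec:ind}, a \textit{permutation} is a permutation of a set of urelements, identified with the automorphism of the universe that it induces.

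We are concerned with three schemes.
\begin{itemize}
\item[] (Collection) If $\forall x\in w\,\exists y\,\varphi(x,y,u)$, then $\exists v\,\forall x\in w\,\exists y\in v\,\varphi(x,y,u)$.
\item[] (RP) Every set is included in a transitive set $t$ such that $\varphi(\bar x)\leftrightarrow\varphi^t(\bar x)$ for all $\bar x$ in $t$.
\item[] (RP$^-$) If $\varphi(u)$, then $\varphi^t(u)$ for some transitive set $t$ with $u\in t$.
\end{itemize}
RP implies the other two (see \cite{GY}).

\begin{definition}\
\begin{enumerate}
\item \textit{Cardinality is (parametrically) definable} if there is a (parametrically) definable class function $x\mapsto|x|$ on the sets such that $|x|=|y|$ exactly when $x\sim y$. Its values are the \textit{cardinals}.
\item A set $A$ of urelements is \textit{universal} if every set injects into $V(A)$.
\item Dup$(A)$, or \textit{duplication over} $A$, says that every set $B$ of urelements disjoint from $A$ has a copy consisting of urelements outside $A\cup B$.
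\item Dup$^+(A)$, or \textit{strong duplication over} $A$, says that for every such $B$ there is an infinite family of pairwise disjoint sets of urelements, each disjoint from $A$ and each including a copy of $B$ disjoint from $B$.
\end{enumerate}
\end{definition}

SVC \cite{Blass} says that there is a set $S$ such that every nonempty set is a surjective image of $S\times\alpha$ for some ordinal $\alpha$. We use WISC (see \cite{KarDC,Roberts}) in the following form.
\begin{itemize}
\item[] (WISC) For every set $I$ there is a set $\Omega$ such that for every family $\langle Y_i\mid i\in I\rangle$ of nonempty sets, some partial function from $\Omega$ to $\bigcup_iY_i$ has a range that meets every $Y_i$.
\end{itemize}
SVC implies WISC with $\Omega=S\times I$: given a surjection $f\colon S\times\alpha\to\bigcup_iY_i$, send $\langle s,i\rangle$ to $f(s,\xi)$ for the least $\xi$, if any, with $f(s,\xi)\in Y_i$.

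\begin{prop}[{\cite[Propositions 6, 11, 19 and Lemmas 9, 13, 23]{Yao}}]\label{prop:known}\
\begin{enumerate}
\item An instance of Collection holds if witnesses $y$ for all $x\in w$ can be found in a single $V(A)$.
\item If cardinality is parametrically definable, then all cardinals lie in a single $V(A)$.
\item Plenitude$^+$ implies Dup$^+(\emptyset)$, and Dup$^+(A)$ implies Dup$^+(C)$ for every set of urelements $C\supseteq A$.
\item SVC implies that there is a universal set, which in turn implies that cardinality is parametrically definable.
\end{enumerate}
\end{prop}

Inexhaustible sets are closed under subsets, copies, and finite disjoint unions. The next two lemmas will take the place of duplication. Collection is used in a similar way to Lemma \ref{lem:exhaust} in \cite[Section 2]{GY}.

\begin{lemma}\label{lem:move}
Let $C$, $X$, $Y$ be sets of urelements such that $X$ and $Y$ are disjoint from $C$, $X\sim Y$, and $X$ is inexhaustible. Then some permutation fixes $C$ pointwise and maps $X$ onto $Y$.
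\end{lemma}
\begin{proof}
Take a copy $X'$ of $X$ consisting of urelements outside $C\cup X\cup Y$. Exchange $X$ with $X'$, and then exchange $X'$ with $Y$.
\end{proof}

\begin{lemma}\label{lem:exhaust}
Assume Collection. For every set $T$ and every set $A$ of urelements, there are disjoint sets of urelements $C\supseteq A$ and $D$ such that
\begin{enumerate}
\item every set of urelements $X\preceq T$ that is disjoint from $C$ is inexhaustible;
\item every inexhaustible $X\preceq T$ injects into $D$;
\item every set of urelements $B\preceq T$ is moved into $C\cup D$ by some permutation.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $X\subseteq T$ that is not inexhaustible, there is a set of urelements that meets every copy of $X$ consisting of urelements. Collect such sets, and let $C$ be the union of $A$ with the kernel of the collecting set. This gives (1). Next collect, for each inexhaustible $X\subseteq T$, a copy consisting of urelements outside $C$. Let $D$ be the kernel of the collecting set minus $C$. This gives (2). For (3), $B-C$ is inexhaustible by (1) and has a copy in $D$ by (2), so Lemma \ref{lem:move} applies.
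\end{proof}

\section{ZFU Results}\label{sec:ZFU}

\subsection{Directed duplication}
We first show that DD is necessary for reflection, and that it follows from the hypothesis used in \cite{Yao,GY}.

\begin{lemma}\label{lem:getDD}\
\begin{enumerate}
\item RP$^-$ implies DD.
\item If Collection holds and Dup$^+(A_0)$ for some $A_0$, then DD holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a set of urelements.

(1) Let $S$ be the set of inexhaustible subsets of $A$. The following statement about $\langle A,S\rangle$ is true: the empty set exists; any two sets have a union; and for every $X\in S$ and every set $B$ of urelements, there is a bijection from $X$ onto a set of urelements disjoint from $A$ and $B$. Reflect it to a transitive set $t\ni\langle A,S\rangle$. By $\Delta_0$-absoluteness, the members of $t$ that are sets of urelements disjoint from $A$ form a set $Z$ as required.

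(2) Apply Lemma \ref{lem:exhaust} with $T=A$ to get $C\supseteq A\cup A_0$ and $D$. By Dup$^+(C)$, there is an infinite family of pairwise disjoint sets of urelements, each disjoint from $C$ and including a copy of $D$. Let $Z$ consist of the subsets of finite unions from this family.
\end{proof}

For the converse we adapt the method of covers from \cite[Lemma 16]{Yao}, which goes back to \cite{HY} and incorporates a correction by Glazer. Fix a formula $\varphi$, written with $\neg$, $\wedge$ and $\exists$.

\begin{definition}
Let $\alpha\leq\beta$ be ordinals and $B\subseteq B'$ sets of urelements. The pair $(\beta,B')$ \textit{covers} $(\alpha,B)$ if for every subformula $\exists y\,\psi(\bar x,y)$ of $\varphi$ and all $\bar x$ in $V_\alpha(B)$ that satisfy it, there is a witness $y\in V_\beta(B')$.
\end{definition}

\noindent Covering is preserved by permutations, by shrinking the covered pair, and by enlarging the covering pair. Under Collection, every pair has a cover. Suppose that a directed set of pairs contains a cover of each of its members. Then the union of the corresponding sets $V_\alpha(B)$ is transitive, and it reflects $\varphi$ by the Tarski--Vaught test.

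Now assume Collection and that cardinality is parametrically definable. Fix $A_0$ such that $V(A_0)$ contains every cardinal. A set is \textit{$\alpha$-small} if it injects into some $y$ with $|y|\in V_\alpha(A_0)$. Every set is $\alpha$-small for all large $\alpha$, and this property passes to subsets and copies. By Collection, applied to the cardinals in $V_\alpha(A_0)$, there is one set into which every $\alpha$-small set injects.

\begin{definition}
A pair $(E,E')$ of sets of urelements is an \textit{$(\alpha,\beta)$-frame} if
\begin{enumerate}
\item every union of two $\alpha$-small sets of urelements is moved into $E$ by some permutation;
\item $(\beta,E')$ covers $(\alpha,E)$, and $E'$ is $\beta$-small.
\end{enumerate}
\end{definition}

\noindent For every $\alpha$ there is an $(\alpha,\beta)$-frame with $\beta>\alpha$. Indeed, if every $\alpha$-small set injects into $T$, then Lemma \ref{lem:exhaust}(3) applied to $T\sqcup T$ provides $E$. We then take a cover $(\beta,E')$ of $(\alpha,E)$ and increase $\beta$ until $E'$ is $\beta$-small.

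Given a set $x$, choose $\lambda_0$ so that $x\in V_{\lambda_0}(\ker(x))$ and $\ker(x)$ is $\lambda_0$-small. Let $\lambda_{n+1}$ be the least $\beta>\lambda_n$ for which there is a $(\lambda_n,\beta)$-frame. If $(E,E')$ is a $(\lambda_n,\lambda_{n+1})$-frame and $\pi$ moves $B_1\cup B_2$ into $E$, then $(\lambda_{n+1},\pi^{-1}E')$ covers $(\lambda_n,B_1\cup B_2)$. So we have:
\begin{itemize}
\item[($*$)] if $B_1$ and $B_2$ are $\lambda_n$-small sets of urelements, then $(\lambda_n,B_1\cup B_2)$ has a cover $(\lambda_{n+1},B')$ in which $B'$ is $\lambda_{n+1}$-small.
\end{itemize}

\begin{lemma}\label{lem:key}
Assume that cardinality is parametrically definable. Then Collection and DD imply RP.
\end{lemma}
\begin{proof}
Let $\varphi$, $x$ and the $\lambda_n$ be as above. Call a set of urelements \textit{small} if it is $\lambda_n$-small for some $n$. By ($*$), the small sets are closed under finite unions. They all inject into one set $T$. Apply Lemma \ref{lem:exhaust} to $T$ to get $C\supseteq\ker(x)$ and $D$, and apply DD to $C\cup D$ to get $Z$. Define
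\[Z^*=\{B\mid B\text{ is small and }B\subseteq C\cup B_0\text{ for some }B_0\in Z\}.\]
This set contains $\ker(x)$ and is closed under finite unions. It remains to show that the directed set $\{(\lambda_n,B)\mid n<\omega,\ B\in Z^*\}$ contains a cover of each of its members.

Let $B\in Z^*$, with $B\subseteq C\cup B_0$ and $B_0\in Z$, and let $n$ be large enough that $B$ is $\lambda_n$-small. By ($*$), $(\lambda_n,B)$ has a cover $(\lambda_{n+1},B')$ with $B'$ small. The set $X=B'-(C\cup B)$ is small and disjoint from $C$. So it is inexhaustible and has a copy in $D$. By the choice of $Z$, it has a copy $Y\in Z$ disjoint from $B_0$. Then $Y$ is disjoint from $C\cup B$, and Lemma \ref{lem:move} gives a permutation $\pi$ that fixes $C\cup B$ pointwise and maps $X$ onto $Y$. Now $\pi B'$ is a small subset of $C\cup B_0\cup Y$, so $\pi B'\in Z^*$. Finally, $(\lambda_{n+1},\pi B')$ covers $(\lambda_n,B)$ because $\pi B=B$.
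\end{proof}

\noindent Lemmas \ref{lem:getDD}(1) and \ref{lem:key} give our first theorem.

\begin{restated}{\ref{thm:main}}
Assume that cardinality is parametrically definable. Then RP, Collection + RP$^-$, and Collection + DD are equivalent. \qed
\end{restated}

\subsection{Countable choice and WISC}
A direct construction of an increasing chain of covers would need dependent choices. Frames allow the choices to be made independently.

\begin{lemma}\label{lem:ACw}
Assume that cardinality is parametrically definable. Then Collection and countable choice imply RP.
\end{lemma}
\begin{proof}
Let $\varphi$, $x$ and the $\lambda_n$ be as before. By Collection and countable choice, pick a $(\lambda_n,\lambda_{n+1})$-frame $(E_n,E_n')$ for each $n$. As $E_n'$ is $\lambda_{n+1}$-small, we can in the same way pick permutations $\pi_n$ with $\pi_nE_n'\subseteq E_{n+1}$. Let $\rho_0$ be a permutation with $\ker(x)\subseteq\rho_0E_0$, and set $\rho_{n+1}=\rho_n\pi_n^{-1}$ and $B_n=\rho_nE_n$. Then $B_{n+1}\supseteq\rho_nE_n'$, so $(\lambda_{n+1},B_{n+1})$ covers $(\lambda_n,B_n)$. Hence $\bigcup_nV_{\lambda_n}(B_n)$ includes $x$ and reflects $\varphi$.
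\end{proof}

The next lemma makes no assumption about cardinality. We split each inexhaustible set into two parts. The first has an $\omega$-sequence of disjoint copies, and the second has so many copies that no set of bounded size meets them all.

\begin{lemma}\label{lem:WISC}
Collection and WISC imply DD.
\end{lemma}
\begin{proof}
Fix a set $A$ of urelements. Say that $D$ \textit{protects $X$ against $T$} if $X\preceq D-B$ for every $B\preceq T$. This property is preserved by enlarging $D$ and by shrinking $T$. Call $X$ \textit{robust} if for every $T$, some set of urelements protects $X$ against $T$. The protecting set can be taken disjoint from any given $C$, because if $D$ protects $X$ against $T\sqcup C$, then $D-C$ protects $X$ against $T$. Consequently, robust sets are closed under finite disjoint unions. Call a set $N$ \textit{null} if every $X\subseteq A$ with $X\preceq N$ is robust. Null sets are closed under subsets, copies, and finite disjoint unions.

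\begin{claim}
There is a set $T'$ such that every set $D$ of urelements has a subset $B\preceq T'$ for which $D-B$ is null.
\end{claim}
\begin{claimproof}
Let $I$ be the set of subsets of $A$ that are not robust. By Collection, there is a single $T$ such that no set of urelements protects any $X\in I$ against $T$. Let $\Omega$ witness WISC for $I$, and let $T'=P(\Omega\times T)$.

Given $D$ and $X\in I$, let $Y_X$ be the set of partial functions $h$ from $T$ to $D$ such that $X\not\preceq D-\ran(h)$. It is nonempty by the choice of $T$. Take a partial function $g$ from $\Omega$ to $\bigcup_XY_X$ whose range meets every $Y_X$, and let $B=\bigcup\{\ran(h)\mid h\in\ran(g)\}$. No $X\in I$ injects into $D-B$. Moreover, $B$ is a surjective image of a subset of $\Omega\times T$, so $B\preceq T'$.
\end{claimproof}

Apply Lemma \ref{lem:exhaust} to $T'\sqcup T'\sqcup A$ to get $C\supseteq A$ and $D$. By the claim, $D$ is the disjoint union of some $B\preceq T'$ and a null set $N$. As $B$ is disjoint from $C$, it is inexhaustible. Hence so is $B\sqcup B$, which therefore injects into $D$. Fix a copy $B^*$ of $B$ disjoint from $D$ and an injection
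\[f\colon B^*\cup B\to B\cup N.\]
For $b\in B^*$, the iterates $f(b),f^2(b),\dots$ either stay in $B$ forever or end with a point of $N$. Let $B_1$ and $B_2$ be the sets of points of the first and the second kind. Since $f$ is injective and its range misses $B^*$, the equation $f^m(b)=f^n(b')$ with $b,b'\in B^*$ implies $m=n$ and $b=b'$. So $B$ includes a sequence $\langle K_n\mid n<\omega\rangle$ of pairwise disjoint copies of $B_1$, and $B_2\preceq N$.

Thus $D\sim B_1\sqcup(B_2\sqcup N)$, where $B_2\sqcup N$ is null. Every inexhaustible $X\subseteq A$ injects into $D$. It is therefore a disjoint union $X_1\cup X_2$ with $X_1\preceq B_1$ and $X_2$ robust.

By Collection, there is a set $R$ of urelements, disjoint from $C\cup D$, that protects every robust subset of $A$ against $\omega\times A$. Let $Z$ consist of the sets $K\cup L$ such that for some $n$,
\[K\subseteq\bigcup_{j<n}K_j,\qquad L\subseteq R,\qquad L\preceq n\times A.\]
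Then $Z$ is closed under finite unions, and its members are disjoint from $A$. Given $K\cup L\in Z$ with witness $n$, and given $X=X_1\cup X_2$ as above, take a copy of $X_1$ in $K_n$ and a copy of $X_2$ in $R-L$. Their union is a copy of $X$ that belongs to $Z$ and is disjoint from $K\cup L$.
\end{proof}

\noindent Combining Lemmas \ref{lem:key}, \ref{lem:ACw} and \ref{lem:WISC}, we obtain the following.

\begin{restated}{\ref{thm:choice}}
Assume that cardinality is parametrically definable. If either countable choice or WISC holds, then Collection is equivalent to RP. \qed
\end{restated}

\section{Independence Results}\label{sec:ind}

\subsection{Interpreted and small-kernel models}
We use permutation models and symmetric extensions as presented in \cite{Jech}, together with two further standard constructions. In both, the starting model may carry a class predicate that is allowed in its axiom schemes.

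The first is the interpretation of \cite[Section 2]{HY}. Let $W\models\text{ZFU}$ and let $K$ be a class of $W$. The model $W\llbracket K\rrbracket$ has as its urelements the pairs $\langle0,a\rangle$ with $a\in K$. Its sets are, recursively, the pairs $\langle1,y\rangle$ where $y$ is a set of objects of $W\llbracket K\rrbracket$. The members of $\langle1,y\rangle$ are those of $y$. Every set of such objects in $W$ is thus represented, so $W\llbracket K\rrbracket$ satisfies ZFU, and it satisfies Collection if $W$ does. We identify its pure sets with those of $W$. If $W\models\text{ZF}$, then every set $\langle1,y\rangle$ is equinumerous to a pure set, namely $y$.

Write $W^*$ for $W\llbracket W\rrbracket$. This model satisfies Plenitude$^+$, since $\langle1,y\rangle$ is equinumerous to the set of urelements $\langle1,\{0\}\times y\rangle$. The subsets, relations and functions on $\langle1,y\rangle$ in $W^*$ correspond definably to those on $y$ in $W$. Conversely, every set $x$ of $W$ has the copy $\langle1,\{0\}\times x\rangle$ in $W^*$. So structures, indexed families of structures, and maps between them can be transferred in both directions, up to isomorphism.

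For the second construction, let $\I$ be a class ideal of sets of urelements of $W$ that contains all singletons. The \textit{small-kernel model} $W^\I=\{x\in W\mid\ker(x)\in\I\}$ satisfies ZFU; see \cite[Theorem 2.16]{YaoAF} and \cite[Theorem 28]{Yao}. It contains all subsets of its members and all functions between them.

\subsection{A symmetric extension}
For Theorem \ref{thm:ind1} we need a model of ZF with an ordinal-indexed class of sequences of countable sets. Each sequence will embed any two earlier ones disjointly, but none will admit a simultaneous choice of nontrivial ideals on its terms. As in Morris's model \cite{KarMorris}, the construction involves a proper class of countable unions of countable sets. We work over a countable transitive model $V$ of ZFC, which as usual is only a convenience.

Let $J$ be the set of injections from $\omega$ to $\omega$. The letters $F$ and $F'$ denote finite sets of nonzero ordinals. An \textit{$F$-diagram} is a family $x=\langle x^{\beta\alpha}\mid\beta<\alpha\text{ in }F\rangle$ of elements of $J$. It is \textit{free} if for each $\alpha\in F$, the ranges of the maps $x^{\beta\alpha}$ are pairwise disjoint and the complement $R_x^\alpha$ of their union is infinite. A family $\sigma=\langle\sigma^\alpha\mid\alpha\in F\rangle$ of permutations of $\omega$ acts on diagrams by
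\[(\sigma x)^{\beta\alpha}=\sigma^\alpha\circ x^{\beta\alpha}\circ(\sigma^\beta)^{-1}.\]
This action preserves freeness.

\begin{lemma}\label{lem:diagrams}\
\begin{enumerate}
\item If $F\subseteq F'$, the free $F$-diagrams are exactly the restrictions of the free $F'$-diagrams.
\item If two free $F$-diagrams $x$ and $y$ agree on $F\cap\delta$, then $\sigma x=y$ for some $\sigma$ with $\sigma^\alpha=\mathrm{id}$ for all $\alpha<\delta$.
\item If $x$ is a free $F$-diagram and $\alpha\in F$, then $\omega$ has a partition into finitely many infinite pieces such that every permutation of a piece extends to $\sigma^\alpha$ for some $\sigma$ with $\sigma x=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Restrictions of free diagrams are free. To extend a free diagram, give the new maps disjoint ranges in the unused part of $\omega$, leaving infinitely much of it unused.

For the other parts, let $x$ and $y$ be free. Any family of bijections $R_x^\alpha\to R_y^\alpha$ extends to a $\sigma$ with $\sigma x=y$, by recursion on $\alpha$ using $\sigma^\alpha x^{\beta\alpha}=y^{\beta\alpha}\sigma^\beta$. For (2), use the identity when $\alpha<\delta$. For (3), the pieces are the images of the sets $R_x^\gamma$ under the composite maps along paths $\gamma=\gamma_0<\dots<\gamma_k=\alpha$ in $F$, where $k\geq0$. They partition $\omega$, by induction on $\alpha$. A permutation of a piece pulls back to a permutation of $R_x^\gamma$, which extends to a $\sigma$ with $\sigma x=x$.
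\end{proof}

A \textit{cell of level $\alpha$} is a triple $(\alpha,i,m)$, where $\alpha$ is an ordinal and $i,m<\omega$. Its \textit{entries} are the quadruples $(\alpha,i,m,\xi)$ with $\xi<\kappa_\alpha$, where the cardinals $\kappa_\alpha$ are specified below. A condition $p\in\PP$ consists of
\begin{enumerate}
\item a set $F^p$ and a sequence $\langle p_i\mid i<\omega\rangle$ of nonempty sets of $F^p$-diagrams, such that all but finitely many $p_i$ contain every free $F^p$-diagram;
\item a partial function $c^p$ from entries to $2$, which involves finitely many levels and has fewer than $\kappa_\alpha$ entries of level $\alpha$.
\end{enumerate}
We put $p'\leq p$ if $F^{p'}\supseteq F^p$, $c^{p'}\supseteq c^p$, and every diagram in $p_i'$ restricts to one in $p_i$. Let $\PP_\delta$ be the set of conditions that involve only levels below $\delta$ and satisfy $F^p\subseteq\delta$. Let $p\res\delta\in\PP_\delta$ be the restriction of $p$. We define $\kappa_\delta=(|\PP_\delta|+\aleph_0)^+$ by recursion. In particular, $\PP_0$ is trivial and $\kappa_0=\omega_1$.

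Two conditions $p,p'$ are compatible exactly when $c^p\cup c^{p'}$ is a function and, for each $i$, some $x\in p_i$ and $y\in p_i'$ agree on $F^p\cap F^{p'}$. By Lemma \ref{lem:diagrams}(1), the requirement at $i$ is automatic if both sets contain all free diagrams. Compatible conditions have a greatest lower bound $p\wedge p'$, whose $i$th set consists of all $(F^p\cup F^{p'})$-diagrams with restrictions in $p_i$ and $p_i'$. Every $r\leq p\res\delta$ in $\PP_\delta$ is compatible with $p$, so $\PP_\delta$ is a complete subforcing of $\PP$.

Say that $p$ has \textit{shape} $(F,n)$ if $F^p=F$, the set $p_i$ is a singleton for $i<n$, and $p_i$ is exactly the set of free $F$-diagrams for $i\geq n$. Every condition has an extension of shape $(F,n)$ for all sufficiently large $F$ and $n$.

An \textit{automorphism} $\pi$ is given by permutations $\sigma_i^\alpha$ of $\omega$ and permutations $\tau_i^{\beta\alpha}$ of $J$ (for $0<\beta<\alpha$), all but finitely many of them trivial, and by a set $t$ of entries that is the domain of some $c^p$. It acts on the diagrams in $p_i$ by applying $\tau_i^{\beta\alpha}$ to $x^{\beta\alpha}$. It acts on $c^p$ by moving each cell $(\alpha,i,m)$ to $(\alpha,i,\sigma_i^\alpha(m))$ and then flipping the values at the entries in $t$. The automorphisms form a class group that preserves each $\PP_\delta$. We call $\pi$ \textit{trivial below} $\delta$ if $\sigma_i^\alpha$ and $\tau_i^{\beta\alpha}$ are trivial for $\alpha<\delta$ and $t$ has no entry of level below $\delta$. Such a $\pi$ fixes every $\PP_\delta$-name. Let
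\[S_{F,n}=\{(0,i,m)\mid i,m<n\}\cup(F\times n\times\omega).\]
Let $H_{F,n}$ be the group of those $\pi$ that neither move nor flip any cell in $S_{F,n}$ and that satisfy
\begin{equation}\label{eq:coherent}
\tau_i^{\beta\alpha}(z)=\sigma_i^\alpha\circ z\circ(\sigma_i^\beta)^{-1}\quad\text{for all }i<\omega,\ z\in J,\text{ and }\beta<\alpha\text{ in }F.
\end{equation}
These groups decrease as $F$ and $n$ increase. Given $\pi$, choose $n'\geq n$ so that $\pi$ maps $S_{F,n}$ into $S_{F,n'}$ and its components $\sigma_i^\alpha,\tau_i^{\beta\alpha}$ are trivial for $i\geq n'$. Then $\pi^{-1}H_{F,n'}\pi\subseteq H_{F,n}$. So the groups $H_{F,n}$ generate a normal filter.

Names are always sets. A name is \textit{supported by} $(F,n)$ if $H_{F,n}$ fixes it, and $\HS$ is the class of hereditarily supported names. Let $G\subseteq\PP$ be generic for the dense classes definable over $V$, and let $N=\{\dot x^G\mid\dot x\in\HS\}$. The forcing relation for atomic formulas is definable, because it is computed in the complete set subforcings $\PP_\delta$. Hence the usual clauses, with quantifiers ranging over $\HS$, define a forcing relation for $N$ that satisfies the truth lemma and the symmetry lemma.

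The generic gives a set $c_{\alpha,i,m}\subseteq\kappa_\alpha$ for each cell. It also gives injections $x_i^{\beta\alpha}\in J$, and for each $F$ these form a free $F$-diagram for all but finitely many $i$. Put
\[a_{\alpha,i,m}=\{c_{\alpha,i,m}\mathbin{\triangle}s\mid s\in([\kappa_\alpha]^{<\kappa_\alpha})^V\},\qquad M_i^\alpha=\{a_{\alpha,i,m}\mid m<\omega\}.\]
By genericity, the sets $a_{\alpha,i,m}$ are pairwise distinct. Their canonical names belong to $\HS$ and satisfy $\pi\dot a_{\alpha,i,m}=\dot a_{\alpha,i,\sigma_i^\alpha(m)}$. So the class function $\alpha\mapsto\langle M_i^\alpha\mid i<\omega\rangle$ has an invariant class name, and we add it to the language as a predicate.

\begin{lemma}\label{lem:hom}
Let $q$ have shape $(F,n)$, and let $p,p'\leq q$. Suppose that $p\res\delta$ and $p'\res\delta$ are compatible, and that $c^p$ and $c^{p'}$ do not disagree on any cell in $S_{F,n}$. Then there is a $\pi\in H_{F,n}$, trivial below $\delta$, such that $\pi p$ is compatible with $p'$.
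\end{lemma}
\begin{proof}
Consider each of the finitely many $i$ for which $p_i$ or $p_i'$ omits a free diagram. Pick $x\in p_i$ and $y\in p_i'$ that agree on $F^p\cap F^{p'}\cap\delta$. If $i<n$, then $x$ and $y$ agree on $F$, and we let $\sigma_i$ be trivial. If $i\geq n$, then their restrictions to $F$ are free. In this case Lemma \ref{lem:diagrams}(2) gives $\sigma_i=\langle\sigma_i^\alpha\mid\alpha\in F\rangle$, trivial below $\delta$, that carries the first restriction to the second. Define $\tau_i^{\beta\alpha}$ by \eqref{eq:coherent} for pairs from $F$. For the other pairs from $F^p\cap F^{p'}$, let it transpose $x^{\beta\alpha}$ and $y^{\beta\alpha}$. All remaining components are trivial.

This makes the diagram parts compatible. No cell in $S_{F,n}$ and no cell of level below $\delta$ has been moved, so the moved $c^p$ disagrees with $c^{p'}$ only on other cells. Let $t$ be the set of entries at which they disagree.
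\end{proof}

\noindent The case $(F,n)=(\emptyset,0)$ has the following consequence.
\begin{itemize}
\item[($**$)] If $p$ forces a statement whose parameters are fixed by all automorphisms that are trivial below $\delta$, then $p\res\delta$ forces it too.
\end{itemize}

\begin{lemma}\label{lem:subsets}
Let $\dot w\in\HS$ be a $\PP_\delta$-name with $|\dom(\dot w)|<\kappa_\delta$. Every subset of $\dot w^G$ in $N$ has a name in $\HS$ that is a subset of $\dom(\dot w)\times\PP_\delta$. In particular, $N$ and $V$ have the same subsets of $\omega$.
\end{lemma}
\begin{proof}
Suppose that $p\Vdash\dot x\subseteq\dot w$, where $\dot x\in\HS$. Extending $p$, we may assume that it has a shape $(F,n)$ that supports both $\dot x$ and $\dot w$. Let $q$ be $p$ with $c^p$ erased. For a condition $p'$, let $d(p')$ be the part of $c^{p'}$ on the cells in $S_{F,n}$ of level at least $\delta$, regarded as a condition. Conditions of the form $d(p')$ are closed under unions of chains of length less than $\kappa_\delta$.

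List the pairs $(\dot y,r)$ with $\dot y\in\dom(\dot w)$ and $q\res\delta\geq r\in\PP_\delta$ as $(\dot y_\xi,r_\xi)$, in length less than $\kappa_\delta$. Put $d_0=d(p)$. Choose $p^\xi\leq q\wedge r_\xi\wedge d_\xi$ deciding $\dot y_\xi\in\dot x$, put $d_{\xi+1}=d(p^\xi)$, and take unions at limits. Let $d$ be the union of the whole sequence.

The condition $q\wedge(p^\xi\res\delta)\wedge d$ decides $\dot y_\xi\in\dot x$ in the same way as $p^\xi$. Indeed, if $p'$ extends it, then Lemma \ref{lem:hom} gives an automorphism that fixes $\dot x$ and $\dot y_\xi$ and makes $p^\xi$ compatible with $p'$. So for each $\dot y\in\dom(\dot w)$, the conditions $r$ for which $q\wedge r\wedge d$ decides $\dot y\in\dot x$ are dense in $\PP_\delta$ below $q\res\delta$. It follows that $p\wedge d$ forces $\dot x=\dot x'$, where
\[\dot x'=\{\langle\dot y,r\rangle\in\dom(\dot w)\times\PP_\delta\mid r\leq q\res\delta\text{ and }q\wedge r\wedge d\Vdash\dot y\in\dot x\}.\]
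The group $H_{F,n}$ fixes $q$, $d$, $\dot x$ and $\dot w$, so $\dot x'\in\HS$. The first assertion now follows by genericity. For the second, take $\dot w=\check\omega$ and $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:ZF}
$N$ satisfies ZF, with the new predicate allowed in the schemes.
\end{lemma}
\begin{proof}
Only Separation, Powerset and Collection require an argument. Let $\dot w,\dot u\in\HS$, and take $\delta$ so that both are $\PP_\delta$-names and $|\dom(\dot w)|<\kappa_\delta$.

\textit{Separation.} The name
\[\{\langle\dot y,r\rangle\in\dom(\dot w)\times\PP_\delta\mid r\Vdash\dot y\in\dot w\wedge\varphi(\dot y,\dot u)\}\]
is in $\HS$, and by ($**$) it names the required subset.

\textit{Powerset.} The members of $\HS$ that are subsets of $\dom(\dot w)\times\PP_\delta$ form a set, which is invariant under the stabilizer of $\dot w$. By Lemma \ref{lem:subsets}, this yields a set in $N$ containing every subset of $\dot w^G$ that lies in $N$.

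\textit{Collection.} For each $\langle\dot y,r\rangle\in\dom(\dot w)\times\PP_\delta$ choose, if possible, a condition $p$ and a name $\dot z\in\HS$ such that $p\res\delta=r$ and $p\Vdash\varphi(\dot y,\dot z,\dot u)$. The images of the chosen names under all automorphisms form a set, since they are all $\PP_\gamma$-names of bounded rank for a single $\gamma$. Let $\dot v\in\HS$ be the canonical name for the set of their values. Every automorphism fixes $\dot v$. So by ($**$), whenever a choice was possible, $r\Vdash\exists z\in\dot v\,\varphi(\dot y,z,\dot u)$. By the truth lemma, $\dot v^G$ is a collecting set.
\end{proof}

Call a name \textit{plain} if it is built from check names and the names $\dot a_{\alpha,i,m}$ by forming canonical names for sets and pairs. The action of an automorphism on plain names depends only on how it moves the cells.

\begin{lemma}\label{lem:inv}
Let $\dot R\in\HS$ be supported by $(F,n)$. Suppose that $\pi\in H_{F,n}$ has no flips and that each $\tau_i^{\beta\alpha}$ fixes the generic injection $x_i^{\beta\alpha}$. Then for every plain $\dot u\in\HS$, we have $\dot u^G\in\dot R^G$ if and only if $(\pi\dot u)^G\in\dot R^G$.
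\end{lemma}
\begin{proof}
Otherwise some $p\in G$ decides $\dot u\in\dot R$ and $\pi\dot u\in\dot R$ in opposite ways. We may assume that $p_i$ is a singleton whenever $\pi$ has a nontrivial component at $i$. Then $\pi p$ and $p$ differ only on the cells moved by $\pi$, which lie outside $S_{F,n}$. Adding flips on these cells, we get $\pi'\in H_{F,n}$ such that $\pi'p$ is compatible with $p$ and $\pi'\dot u=\pi\dot u$. This contradicts the symmetry lemma.
\end{proof}

\noindent In particular, the lemma applies to the transposition of two cells $(\alpha,i,m)$ and $(\alpha,i,m')$ outside $S_{F,n}$ with $\alpha\notin F$. Taking $\alpha=0$, we see that every subset of $M_i^0$ in $N$ is finite or cofinite. For $\alpha>0$, on the other hand, the enumeration $m\mapsto a_{\alpha,i,m}$ is supported by $(\{\alpha\},i+1)$, so $M_i^\alpha$ is countable in $N$. For $\alpha>0$, define
\[D_\alpha=\bigcup_{i<\omega}(M_i^\alpha\times M_i^0),\qquad C_\alpha=(\omega+\alpha)\cup D_\alpha.\]
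The factors $M_i^0$ serve to keep the different coordinates $i$ apart.

\begin{lemma}\label{lem:N}
The following hold in $N$ for all $\alpha>0$.
\begin{enumerate}
\item $C_\beta\preceq C_\alpha$ whenever $0<\beta<\alpha$, and $C_\alpha\sqcup C_\alpha\preceq C_{\alpha+2}$.
\item There is no nonempty $Z\subseteq P(C_\alpha)$, closed under finite unions, such that every member of $Z$ is disjoint from some copy of $D_1$ that belongs to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Define $e_i^{\beta\alpha}\colon M_i^\beta\to M_i^\alpha$ by sending $a_{\beta,i,m}$ to $a_{\alpha,i,k}$, where $k=x_i^{\beta\alpha}(m)$. By \eqref{eq:coherent}, the canonical name of $\langle e_i^{\beta\alpha}\mid i<\omega\rangle$ is supported by $(\{\beta,\alpha\},0)$. Hence $D_\beta\preceq D_\alpha$. For all but finitely many $i$, the maps $e_i^{\alpha,\alpha+2}$ and $e_i^{\alpha+1,\alpha+2}$ have disjoint ranges. For the remaining $i$ we use countability, and we obtain $D_\alpha\sqcup D_{\alpha+1}\preceq D_{\alpha+2}$. Since an infinite ordinal is equinumerous to its double, (1) follows.

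(2) For $B\subseteq C_\alpha$ in $N$, let
\[B^{(i)}=\{a\in M_i^\alpha\mid\langle a,b\rangle\in B\text{ for infinitely many }b\in M_i^0\}.\]
The map $B\mapsto B^{(i)}$ preserves finite unions and intersections, because every subset of $M_i^0$ is finite or cofinite.

\begin{claim}
If $Y\subseteq C_\alpha$ is a copy of $D_1$ in $N$, then every $Y^{(i)}$ is infinite.
\end{claim}
\begin{claimproof}
Let $f\colon D_1\to Y$ be a bijection with a name supported by $(F,n)$, and let $L=\{a_{0,i,m}\mid m\geq n\}$. By Lemma \ref{lem:inv}, $f$ commutes with the transposition of any two members of $L$. Let $a\in M_i^1$ and $b\in L$. If $b$ were not the second coordinate of $f(a,b)$, then transposing $b$ with some other $b'\in L$ not occurring in $f(a,b)$ would give $f(a,b')=f(a,b)$. So $f(a,b)=\langle a',b\rangle$ for some $a'\in M_i^\alpha$. By transposing again, $a'$ does not depend on $b\in L$. Thus $a\mapsto a'$ injects $M_i^1$ into $Y^{(i)}$.
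\end{claimproof}

Suppose that $Z$ exists, and let $Z_i$ be the ideal on $M_i^\alpha$ generated in $N$ by $\{B^{(i)}\mid B\in Z\}$. By the claim, every member of $Z_i$ is disjoint from an infinite member of $Z_i$. Let $(F,n)$, with $\alpha\in F$, support a name for $\bigcup_i(\{i\}\times Z_i)$. Choose $i\geq n$ such that the generic $F$-diagram $x$ at $i$ is free. Identify $M_i^\alpha$ with $\omega$ through its enumeration. By Lemma \ref{lem:subsets}, all members of $Z_i$ are then in $V$.

Let $\sigma\in V$ satisfy $\sigma x=x$. Use $\sigma$ as the component $\sigma_i$ of an automorphism, define $\tau_i^{\beta\gamma}$ by \eqref{eq:coherent} for pairs from $F$, and let everything else be trivial. Lemma \ref{lem:inv} applies to this automorphism, so $Z_i$ is invariant under $\sigma^\alpha$.

We finish as in the proof in \cite[Section 3]{GY} that Collection does not imply RP$^-$. Take the finite partition given by Lemma \ref{lem:diagrams}(3). If a member of $Z_i$ has infinite intersection with a piece $L$, then $Z_i$ contains some infinite $s\subseteq L$ with $L-s$ infinite. By invariance it contains $L-s$, and hence $L$. So the union of the pieces that belong to $Z_i$ is a member of $Z_i$ that meets every infinite member of $Z_i$. This is a contradiction.
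\end{proof}

\subsection{Independence results}
We now give the sets $C_\alpha$ the role of the sets of urelements.

\begin{restated}{\ref{thm:ind1}}
There is a model of ZFU in which
\begin{enumerate}
\item every set is equinumerous to a pure set;
\item Plenitude holds, and every set of urelements is inexhaustible;
\item Collection holds; and
\item DD fails, and hence so does RP$^-$.
\end{enumerate}
\end{restated}
\begin{proof}
In $N^*$, let $\I$ be the class of sets of urelements that inject into some $C_\alpha$. It is an ideal by Lemma \ref{lem:N}(1). Let $U=(N^*)^\I$. Then $U\models\text{ZFU}$, and $U$ inherits (1) from $N^*$.

Given $A\in\I$ and $\alpha>0$, the urelements indexed by $\{\xi\}\times C_\alpha$ avoid $A$ when $\xi$ is large. So each $C_\alpha$ is inexhaustible in $U$, which gives (2).

For (3), suppose that $U\models\forall x\in w\,\exists y\,\varphi(x,y,u)$, and let $A=\ker(w)\cup\ker(u)$. For $x\in w$, let $\alpha_x$ be least such that the kernel of some witness for $x$ injects into $C_{\alpha_x}$. By Replacement in $N$, these ordinals have a bound $\alpha>0$. Let $D\in\I$ be a copy of $C_\alpha$ disjoint from $A$. Each $x\in w$ has a witness $y$ with $\ker(y)-A\preceq D$. By (2) and Lemma \ref{lem:move}, a permutation fixing $A$ pointwise moves $y$ into $V(A\cup D)$. Now apply Proposition \ref{prop:known}(1).

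For (4), let $A\in\I$ be a copy of $D_1$. It is inexhaustible. If $Z$ witnessed DD for $A$, then $\bigcup Z$ would inject into some $C_\alpha$, and the image of $Z$ would contradict Lemma \ref{lem:N}(2). So DD fails, and RP$^-$ fails by Lemma \ref{lem:getDD}.
\end{proof}

In this model Dup$(\emptyset)$ holds, and any two equinumerous sets of urelements are related by a permutation. So strong duplication cannot be weakened to duplication in \cite[Lemma 16]{Yao}. In the other direction, $N$ also shows that duplication is not necessary for reflection.

\begin{prop}\label{prop:strict}
There is a model of ZFU + RP in which every set is equinumerous to a pure set and Dup$(A)$ fails for every $A$.
\end{prop}
\begin{proof}
Let $K_\alpha=\bigcup_iM_i^\alpha$ and $K=\bigcup_{\alpha>0}K_\alpha$. The model $N\llbracket K\rrbracket$ satisfies RP, since its intersection with a suitably reflecting rank $V_\theta^N$ gives a transitive reflecting set. It remains to show, for every $\gamma>0$, that $B=\bigcup_{k<\omega}K_{\gamma+k}$ does not inject into $K-B$ in $N$. Suppose that $f$ is such an injection, with a name supported by $(F,n)$. Choose $k$ so that $\beta=\gamma+k\notin F$. By Lemma \ref{lem:inv}, $f$ commutes with the transposition of $a_{\beta,0,0}$ and $a_{\beta,0,1}$. So $f$ takes the same value at both, a contradiction.
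\end{proof}

For the next theorem we use well-founded subtrees to keep Collection while destroying reflection. This idea is borrowed from Friedman, Gitman and Kanovei \cite{FGK}.

\begin{restated}{\ref{thm:ind2}}
There is a model of ZFU in which Collection and Plenitude$^+$ hold and RP$^-$ fails.
\end{restated}
\begin{proof}
Let $\Lambda_k$ be the subgroup of $\Q/\Z$ of order $2^k$. Start with a model $U$ of ZFCU + Collection whose urelements are enumerated by a class predicate as $a(s,i,r)$, where $s\in\Ord^{<\omega}$, $i<\omega_1$ and $r\in\Lambda_{|s|+1}$. A \textit{tree} will be a nonempty set $T\subseteq\Ord^{<\omega}$ that is closed under initial segments and has no infinite branch. Let $A_T$ be the set of urelements with $s\in T$, and let
\[\Gamma_T=\{g\colon T\to\Q/\Z\mid2g(\emptyset)=0,\text{ and }2g(s^\frown\eta)=g(s)\text{ for }s^\frown\eta\in T\}.\]
The compact group $G_T=\Gamma_T^{\omega_1}$ acts on $A_T$ by $g\,a(s,i,r)=a(s,i,r+g_i(s))$. Let $W_T\subseteq V(A_T)$ be the permutation model with finite supports. It consists of the objects that hereditarily have open stabilizers. Let $W=\bigcup_TW_T$.

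Each $g\in G_T$ extends definably to all of $\Ord^{<\omega}$, by always choosing the smaller half in $[0,1)$. So for $T\subseteq T'$, restriction is a continuous surjection from $G_{T'}$ onto $G_T$. It is open by compactness, and therefore $W_T=W_{T'}\cap V(A_T)$. Moreover, each $g\in G_T$ extends to a definable automorphism of $W$. Since the union of two trees is a tree, the usual arguments show that $W$ satisfies all axioms of ZFU except perhaps Replacement. Replacement follows from the next claim.

\smallskip
\noindent\textit{Claim 1.} $W$ satisfies Collection.
\begin{claimproof}
Suppose that $W\models\forall x\in w\,\exists y\,\varphi(x,y,u)$, where $w,u\in W_T$. In $U$, enumerate $w$ as $\{x_\xi\mid\xi<\nu\}$, and choose trees $T_\xi\supseteq T$ such that $W_{T_\xi}$ contains a witness for $x_\xi$. Take $\mu$ with $T_\xi\subseteq\mu^{<\omega}$ for all $\xi$. Let $\theta_\xi$ be the automorphism of $\Ord^{<\omega}$ that exchanges the cones above $s^\frown\eta$ and $s^\frown(\mu\cdot(1+\xi)+\eta)$ whenever $s\in T$, $\eta<\mu$ and $s^\frown\eta\notin T$. It induces an automorphism of $W$ that fixes $A_T$ pointwise, so $x_\xi$ has a witness in $W_{\theta_\xi T_\xi}$.

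An infinite branch through $T^*=T\cup\bigcup_\xi\theta_\xi T_\xi$ would leave $T$ at a node that determines $\xi$, and so it would be a branch through $\theta_\xi T_\xi$. Hence $T^*$ is a tree. For large $\alpha$, the set $V_\alpha(A_{T^*})\cap W_{T^*}$ is a collecting set in $W$.
\end{claimproof}

For $k\geq1$, a \textit{$k$-family} is a sequence $X=\langle X_i\mid i<\omega_1\rangle$ of nonempty sets, together with a free transitive action of $\Lambda_k$ on each $X_i$, written additively. A $(k+1)$-family $Y$ is a \textit{lift} of $X$ if there is a sequence of maps $h_i\colon Y_i\to X_i$ with $h_i(y+r)=h_i(y)+2r$. The sets $\{a(\emptyset,i,r)\mid r\in\Lambda_1\}$ form a $1$-family $X^1\in W$.

A \textit{character} is a homomorphism to $\Q/\Z$ with open kernel. If $X\in W_T$ is a $k$-family, then its stabilizer acts on each $X_i$ by translation by a character with values in $\Lambda_k$. Every character of an open subgroup of $G_T$ is a finite integer combination of the evaluations $g\mapsto g_i(s)$. Indeed, it factors through a subgroup of a finite product of groups $\Lambda_j$, and it extends to that product because $\Q/\Z$ is divisible. The same holds for $\Gamma_T$.

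\smallskip
\noindent\textit{Claim 2.} In $W$, every $k$-family has a lift.
\begin{claimproof}
Let $X\in W_T$ be a $k$-family. Let $T'=T\cup\{s^\frown0\mid s\in T\}$, and let $H$ be the stabilizer of $X$ in $G_{T'}$. Then $H$ acts on $X_i$ by a combination $\chi_i$ of evaluations at nodes of $T$. Replacing each node $s$ by $s^\frown0$, we get a character $\psi_i\colon H\to\Lambda_{k+1}$ with $2\psi_i=\chi_i$.

In $U$, choose $x_i\in X_i$ and a finite tuple $\bar a_i$ from $A_{T'}$ such that $\psi_i$ vanishes on the stabilizer of $\bar a_i$ in $H$. For $r\in\Lambda_{k+1}$, define $e_{i,r}$ on the finite orbit $H\bar a_i$ by $e_{i,r}(g\bar a_i)=r-\psi_i(g)$. Then $g\,e_{i,r}=e_{i,r+\psi_i(g)}$ for $g\in H$. Let $Y_i=\{e_{i,r}\mid r\in\Lambda_{k+1}\}$, with $\Lambda_{k+1}$ acting by translation, and let $h_i(e_{i,r})=x_i+2r$. The family $Y$ and the sequence $\langle h_i\mid i<\omega_1\rangle$ are $H$-invariant, so they lie in $W_{T'}$.
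\end{claimproof}

The next claim is a classical fact about the abelian $2$-group presented by a well-founded tree. We include the proof.

\smallskip
\noindent\textit{Claim 3.} There are no characters $\psi_1,\psi_2,\dots$ of $\Gamma_T$ with $\psi_1\neq0$ and $2\psi_{k+1}=\psi_k$ for all $k$.
\begin{claimproof}
Write $\varepsilon_s$ for evaluation at $s$. By carrying with the relations $2\varepsilon_{s^\frown\eta}=\varepsilon_s$ and $2\varepsilon_\emptyset=0$, every character can be written as $\sum_{s\in u}\varepsilon_s$ for a finite $u\subseteq T$. The set $u$ is unique. For if $s$ is a longest node in $u\mathbin{\triangle}u'$, then some $g\in\Gamma_T$ has $g(s)=1/2$ and vanishes off the cone above $s$, and this $g$ separates the two sums.

For $\psi\neq0$, let $\rho(\psi)$ be the least rank, in the well-founded tree $T$, of a node in its set $u$. Doubling and carrying replace nodes by proper initial segments, which have greater rank. So $\rho(2\psi)>\rho(\psi)$ whenever $2\psi\neq0$. The ordinals $\rho(\psi_k)$ would therefore decrease forever.
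\end{claimproof}

The model $W^*$ satisfies ZFU, Collection and Plenitude$^+$. By Claim 2, it also satisfies ``every family has a lift''. Being a family, and being a lift by given maps, are $\Delta_0$ properties in the parameters $\omega_1$ and $\langle(\Lambda_k,+)\mid k<\omega\rangle$. So RP$^-$ in $W^*$ would give a set of families that contains a copy of $X^1$ and a lift of each of its members. Transfer this set to $W$ and add $X^1$ itself. The result lies in some $W_T$.

In $U$, choose families $X^1,X^2,\dots$ from this set, each a lift of the preceding one, together with witnessing maps in $W_T$. Choose a finite support for each of these countably many objects, and take $i<\omega_1$ that occurs in none of the supports. The $i$th factor $\Gamma_T$ of $G_T$ fixes all these objects, and it acts on $X_i^k$ by a character $\psi_k$. Then $\psi_1=\varepsilon_\emptyset\neq0$, and the witnessing maps show that $2\psi_{k+1}=\psi_k$. This contradicts Claim 3.
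\end{proof}

Glazer \cite{Glazer} constructed a model in which cardinality is parametrically definable and some set of cardinals has no upper bound; see also \cite[Section 2]{GY}. Collection fails in any such model. The point of our last theorem is that Collection can still fail when Plenitude$^+$ holds.

\begin{restated}{\ref{thm:ind3}}
There is a model of ZFU in which cardinality is definable without parameters, Plenitude$^+$ holds, and Collection fails.
\end{restated}
\begin{proof}
Start with a model $U$ of ZFCU whose urelements form a disjoint union of sets $A_p$, one for each prime $p$, where $A_p$ is a copy of $\Z/p\Z$. Let $G=\prod_p\Z/p\Z$ act by translation, and let $W_0$ be the permutation model with finite supports. Partition the primes into infinite sets $Q_n$ for $n<\omega$. Call a set of primes \textit{bounded} if it meets only finitely many $Q_n$. A prime $p$ \textit{occurs in} $x$ if $\ker(x)$ meets $A_p$. Let $W$ be the small-kernel model consisting of those $x\in W_0$ in which only a bounded set of primes occurs.

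For a finite set $u$ of primes, let $G_u=\{g\in G\mid g_p=0\text{ for all }p\in u\}$. These are all the open subgroups of $G$, because $\prod_{p\in u}\Z/p\Z$ is cyclic of squarefree order. If $y\in W$ has stabilizer $G_u$, then every $p\in u$ occurs in $y$, and
\begin{equation}\label{eq:orbit}
\text{the $G_e$-orbit of $y$ is isomorphic, as a $G_e$-set, to }\prod_{p\in u-e}A_p.
\end{equation}

A \textit{Russell family} on a set $Q$ of primes is a sequence $\langle X_p\mid p\in Q\rangle$, where $X_p$ has $p$ elements, such that no function selects a nonempty proper subset of $X_p$ for infinitely many $p$. If $Q$ is bounded, then $\langle A_p\mid p\in Q\rangle$ is a Russell family in $W$.

Conversely, let $\langle X_p\mid p\in Q\rangle$ be a Russell family in $W$, with stabilizer $G_e$. Then $G_e$ acts transitively on all but finitely many $X_p$, since otherwise we could choose orbits in $U$, and the choice function would lie in $W$. By \eqref{eq:orbit}, each transitive $X_p$ is isomorphic to $A_p$, and $p$ occurs in it. So all but finitely many $p\in Q$ occur in the family, and $Q$ is bounded. Choosing isomorphisms in $U$, and arbitrary bijections for the finitely many exceptions, we get a sequence of bijections $A_p\to X_p$ in $W$. Thus any two Russell families on the same set are isomorphic in $W$.

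Let $\mu$ be a function from a set of finite sets of primes to the ordinals. Say that $\mu$ \textit{describes} $x$ if for some Russell family $\langle X_p\rangle$ on $\bigcup\dom(\mu)$,
\[x\sim\bigsqcup_{u\in\dom(\mu)}\Bigl(\mu(u)\times\prod_{p\in u}X_p\Bigr).\]
Every set $x\in W$ has a description in $W$. To see this, let $G_e$ be its stabilizer. In $U$, count the $G_e$-orbits in $x$ of each type \eqref{eq:orbit} that appears, and choose isomorphisms. The resulting bijection is $G_e$-invariant and involves only primes that occur in $x$. Equinumerous sets have the same descriptions. By the uniqueness of Russell families, sets with a common description are equinumerous.

These facts transfer to $W^*$, which satisfies Plenitude$^+$. Descriptions are pure sets, so in $W^*$ we can define $|x|$ to be the set of descriptions of $x$ of least rank. This is a definition of cardinality without parameters.

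Finally, $W^*$ has a Russell family on each $Q_n$. A set containing one for every $n$ would give a set in $W$ in which primes from every $Q_n$ occur, and there is no such set. So Collection fails in $W^*$.
\end{proof}

\end{document}
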